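\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\Min}{minimize}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{On the Price of Conserving the Mean in Decentralized Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ agents minimize a sum of private functions over a network whose links change with time. Decentralized gradient descent and its successors communicate in a way that leaves a network-wide sum unchanged, whichever links are present. With momentum, methods of this kind compute an average in $O(n\log(1/\varepsilon))$ rounds on a fixed connected graph. On changing connected graphs, the best known bound is $O(n^2\log(1/\varepsilon))$.

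This paper proves that the quadratic bound is optimal. The proof gives an inequality for \emph{every} algorithm, with no restriction on memory, message size, local computation, or randomness. Suppose that the graph changes once every $\tau$ rounds, that after $T$ rounds the algorithm has error $\varepsilon$ on connected networks, and that link failures can shift the sum of its outputs by at most $\eta$. Then
\[
\varepsilon+\frac{(3n+14T)\,\eta}{n^2}\ \ge\ \frac1{2\pi}\exp\Big(-\frac{4\pi^2\tau T}{n^2}\Big).
\]
Two sharp results follow. Algorithms that conserve the sum need $\Theta((n^2/\tau)\log(1/\varepsilon))$ rounds. For $n\le T\ll n^2/\tau$ and small constant error, the least possible $\eta$ is $\Theta(n^2/T)$. The lower bound applies to momentum, gradient tracking, primal--dual, and push-sum methods, even on paths and for perfectly conditioned quadratics.
\end{abstract}

\section{Introduction}
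A network of $n$ agents wants to solve
\begin{equation}\label{prob}
\Min_{x\in\RR^p}\quad f(x)=\sum_{i=1}^n f_i(x),
\end{equation}
where agent $i$ knows only $f_i$ and talks only to its current neighbors. The basic method is decentralized gradient descent \cite{NO},
\begin{equation}\label{dgd}
x_{(i)}(k+1)=\sum_{j=1}^n w_{ij}(k)\,x_{(j)}(k)-\alpha\nabla f_i(x_{(i)}(k)),
\end{equation}
in which $W(k)=[w_{ij}(k)]$ is doubly stochastic and respects the graph of round $k$. Summing over $i$ removes the weights:
\begin{equation}\label{cons}
\boxed{\ \sum_{i=1}^n x_{(i)}(k+1)=\sum_{i=1}^n x_{(i)}(k)-\alpha\sum_{i=1}^n\nabla f_i(x_{(i)}(k)).\ }
\end{equation}
Thus communication conserves the sum, on any graph, connected or not.

Yuan, Ling, and Yin \cite{YLY} analyze \eqref{dgd} by combining \eqref{cons} with a bound on the disagreement between agents. The network enters their results through the factor $1/(1-\beta)$, where $\beta$ is the second largest eigenvalue modulus of $W$. On a path this factor has order $n^2$, although information crosses the path in $n-1$ rounds. The discrepancy is already present for
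\begin{equation}\label{quad}
p=1,\qquad f_i(x)=\tfrac12(x-a_i)^2,\qquad a_i\in[-1,1],
\end{equation}
whose solution is the mean $x^*=\bar a=\frac1n\sum_i a_i$. This paper answers three questions. (i) Can any method that conserves the sum beat $n^2$ when the graph changes? (ii) How much does it help if the graph changes rarely? (iii) How much conservation must a faster method give up?

\subsection{Background}
A conservation law is what allows a method to survive link failures without detecting them. An outage may delay convergence, but it cannot move the limit. EXTRA \cite{EXTRA}, gradient tracking \cite{DIGing}, and push-sum \cite{KDG} each rely on such a law. In dual methods the law is feasibility of the multipliers. In resource allocation it is the coupling constraint itself.

For averaging over an arbitrary sequence of connected graphs, Nedi\'c, Olshevsky, Ozdaglar, and Tsitsiklis \cite{NOOT} obtained the bound $O(n^2\log(1/\varepsilon))$. On a fixed graph, Olshevsky \cite{Ol} reduced it to $O(n\log(1/\varepsilon))$ with a momentum iteration that also conserves the sum. To our knowledge, it has remained open whether any method that conserves the sum can be subquadratic on changing graphs.

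\subsection{Related methods}
Olshevsky and Tsitsiklis \cite{OT} proved a quadratic lower bound on a fixed path for smooth updates without memory. They asked what happens if smoothness is dropped or memory is allowed. By \cite{Ol}, memory removes their bound.

The closest earlier result is due to Dinitz, Fineman, Gilbert, and Newport \cite{DFGN}; see also \cite{GMPS}. They proved a quadratic lower bound for load balancing on a changing path, for algorithms that move load along one matching per round. The idea of defeating an algorithm by locally reordering a path comes from their argument. Iterations with momentum, and those that use all links at once, lie outside that class.

For condition number $\kappa$ and network condition number $\chi\approx1/(1-\beta)$, the optimal number of rounds in the linear-span model is $\Theta(\sqrt{\chi\kappa}\log(1/\varepsilon))$ on fixed graphs \cite{Sca} and $\Theta(\chi\sqrt\kappa\log(1/\varepsilon))$ on changing graphs \cite{Kov}. Recent methods adapt to the size and frequency of the changes \cite{WAVE}. The lower bounds in \cite{Sca,Kov} count the rounds that information needs to cross the network. One crossing never takes more than $n-1$ rounds, so that technique cannot give a superlinear bound for averaging.

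If conservation is abandoned, the agents can simply flood their inputs. This takes $n-1$ rounds with unlimited messages. With $O(\log n)$-bit messages it takes $O(n^2)$ rounds \cite{KLO}, which network coding improves to $O(n^2/\log n)$ \cite{HK}.

\subsection{Contribution and notation}
We work in the following model.

\begin{assumption}\label{as}
\begin{enumerate}[a)]
\item There are $K$ \emph{epochs} of $\tau\ge1$ rounds each, so $T=K\tau$ rounds in all. During epoch $t$ the network is an undirected graph $G_t$ on $\{1,\dots,n\}$.
\item The \emph{view} of agent $i$ initially consists of $i$, $a_i$, $n$, $\tau$, and $K$. In each round, every agent appends to its view the set of views of its current neighbors.
\item At the end, agent $i$ outputs an arbitrary real function of its view.
\end{enumerate}
\end{assumption}

Every message-passing algorithm is of this form, since a message is a function of its sender's view. Methods that need several exchanges on the same graph, for example to compute weights from degrees, are covered by a suitable constant $\tau$.

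Write $\bG=(G_1,\dots,G_K)$ and let $x_{(i)}(a,\bG)$ be the output of agent $i$. The \emph{error} and the \emph{leak} of an algorithm are
\begin{align}
\varepsilon&:=\sup_{a\in[-1,1]^n}\ \max_{\bG:\ \text{every }G_t\text{ connected}}\ \frac1n\sum_{i=1}^n|x_{(i)}(a,\bG)-\bar a|,\label{err}\\
\eta&:=\sup_{a\in[-1,1]^n}\ \max_{\text{all }\bG}\ \Big|\sum_{i=1}^n x_{(i)}(a,\bG)-\sum_{i=1}^n a_i\Big|.\label{leak}
\end{align}
The algorithm is \emph{conservative} if $\eta=0$. Accuracy is demanded only on connected graphs, whereas conservation is tested on all graphs, as in \eqref{cons}.

A randomized algorithm may use a seed known to all agents, provided its outputs are integrable. In that case we put an expectation in front of the sum in \eqref{err} and inside the absolute value in \eqref{leak}. Conservation in expectation therefore suffices.

The main result is Theorem \ref{main}, an inequality between $\varepsilon$, $\eta$, and $T$. Its proof constructs a random sequence of paths on which the expected distribution of mass obeys the heat equation, \emph{whichever conservative algorithm is run}. Theorem \ref{tight} gives matching algorithms. Section \ref{sec:opt} applies the inequality to decentralized gradient methods. Section \ref{sec:short} shows that short messages and small memory do not by themselves force quadratic time.

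Throughout, $\emptyset$ denotes the graph without links, $\one$ is the all-ones vector, and logarithms are natural.

\section{Convergence analysis}
Until Section \ref{sec:tight}, let $n=2\tau M$ for an integer $M\ge3$, and fix an algorithm with error $\varepsilon$ and finite leak $\eta$.

We make two reductions, neither of which increases $\varepsilon$ or $\eta$. First, we replace each output by its expectation over the seed, so the algorithm becomes deterministic. Second, we replace $x_{(i)}(a,\bG)$ by $\frac12[x_{(i)}(a,\bG)-x_{(i)}(-a,\bG)]$. An agent can compute this by negating the inputs in its view. The outputs are now odd functions of $a$.

The input will be $a^\circ$, with $a_i^\circ=1$ for $i\le n/2$ and $a_i^\circ=-1$ otherwise. We omit it from the notation. Since its sum is zero,
\begin{equation}\label{sum0}
\Big|\sum_{i=1}^n x_{(i)}(\bG)\Big|\le\eta\quad\text{for every }\bG.
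\end{equation}

\subsection{A randomly stirred path}
Arrange the agents on a path with positions $1,\dots,n$. For $b=0,\dots,M$, \emph{boundary} $b$ lies just after position $2\tau b$. For $0<b<M$, \emph{block} $b$ consists of the $4\tau$ positions between boundaries $b-1$ and $b+1$. Call $(b,t)$ a \emph{site} if
\[
0<b<M,\qquad 1\le t\le K,\qquad b\equiv t\pmod 2.
\]
The blocks of the sites with a given $t$ are disjoint.

Let $P_0$ list the agents in the order $1,\dots,n$. To obtain $P_t$ from $P_{t-1}$, toss an independent fair coin for each site $(b,t)$, and on heads reverse the order of the agents in block $b$. The hard sequence is $\bP=(P_1,\dots,P_K)$. Expectations below are over these coins.

\textbf{Example.} Let $\tau=1$, and suppose that a block holds the agents $u,v,w,z$ in this order. Reversing it does not change the neighbors of $v$ or $w$. Whatever amount $v$ passes to $w$ is therefore equally likely to move left or right. Transfers over the outer links of the block may well have a preferred direction. But each outer link is the center of a block of the next epoch, and reversing that block at random cancels the transfer in expectation.

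A general algorithm makes no explicit transfers, and it need not have a meaningful state before the last round. We supply such a state by asking what it would output if all links failed from now on:
\[
y_i(t):=x_{(i)}(P_1,\dots,P_t,\emptyset,\dots,\emptyset),\qquad S(t):=\sum_{i=1}^n y_i(t),\qquad 0\le t\le K.
\]
Then $y_i(K)=x_{(i)}(\bP)$, and $|S(t)|\le\eta$ by \eqref{sum0}. Let $L(b,t)$ and $R(b,t)$ be the sets of agents to the left and to the right of boundary $b$ in $P_t$. Only the reversal of block $b$ moves agents across boundary $b$, so
\begin{equation}\label{same}
L(b,t)=L(b,t-1)\quad\text{and}\quad R(b,t)=R(b,t-1)\qquad\text{unless $(b,t)$ is a site.}
\end{equation}
Define the expected mass on the left, and the gain of the left side during an epoch, by
\[
F(b,t):=\EE\sum_{i\in L(b,t)}y_i(t),\qquad J(b,t):=\sum_{i\in L(b,t)}\big(y_i(t)-y_i(t-1)\big).
\]
That random stirring produces the heat equation is classical \cite{Lig}. The next lemma is this fact with a source term contributed by the algorithm.

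\begin{lemma}\label{heat}
At every site,
\begin{equation}\label{heateq}
F(b,t)=\tfrac12F(b-1,t-1)+\tfrac12F(b+1,t-1)+\EE J(b,t).
\end{equation}
Moreover, $F(0,t)=0$, $|F(M,t)|\le\eta$, and $F(b,0)\ge\frac n\pi\sin\frac{\pi b}M-\eta$.
\end{lemma}
\begin{proof}
The numbers $y_i(t-1)$ do not depend on the coins of epoch $t$. The set $L(b,t)$ is the union of $L(b-1,t-1)$ with one of the two halves of block $b$ in $P_{t-1}$, each with probability $1/2$. The two halves together form $L(b+1,t-1)\setminus L(b-1,t-1)$. Hence
\[
\EE\sum_{i\in L(b,t)}y_i(t-1)=\tfrac12F(b-1,t-1)+\tfrac12F(b+1,t-1),
\]
which is \eqref{heateq}. The boundary values follow because $L(0,t)$ is empty and $F(M,t)=\EE S(t)$.

For the initial values, let $L=L(b,0)$, and let $a'$ equal $a^\circ$ on $L$ and $-a^\circ$ elsewhere. With no links at any time, each output depends only on the agent's own input. By oddness, the outputs on $a'$ are $y_i(0)$ for $i\in L$ and $-y_i(0)$ for $i\notin L$. Adding the bounds that \eqref{leak} gives for $a^\circ$ and $a'$ yields $|\sum_{i\in L}(y_i(0)-a_i^\circ)|\le\eta$. Finally,
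\[
\sum_{i\in L}a_i^\circ=2\tau\min\{b,M-b\}\ge\frac n\pi\sin\frac{\pi b}{M}.\qedhere
\]
\end{proof}

\subsection{The effect of one missing link}
It remains to control $\EE J$. For a site $(b,t)$, let $P_t^b$ be $P_t$ with the link at boundary $b$ deleted, and let
\[
y_i^b(t):=x_{(i)}(P_1,\dots,P_{t-1},P_t^b,\emptyset,\dots,\emptyset).
\]
The total effects of the deletion on the two sides are
\[
\psi^L(b,t):=\sum_{i\in L(b,t)}\big(y_i^b(t)-y_i(t)\big),\qquad
\psi^R(b,t):=\sum_{i\in R(b,t)}\big(y_i^b(t)-y_i(t)\big).
\]
We use two consequences of Assumption \ref{as}, both immediate by induction on the rounds of an epoch.
\begin{enumerate}[(L1)]
\item An agent's view at the end of an epoch is determined by the links among the agents within distance $\tau$ of it, and by the views of those agents at the start of the epoch.
\item Deleting one link of a path for an epoch affects, by the end of that epoch, only the views of the $\tau$ nearest agents on each side of the link.
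\end{enumerate}

\begin{lemma}\label{sym}
At every site, $\EE\psi^L(b,t)=\EE\psi^R(b,t)$.
\end{lemma}
\begin{proof}
Condition on $P_1,\dots,P_{t-1}$. This fixes all views at the start of epoch $t$. By (L2), $y_i^b(t)-y_i(t)$ vanishes unless $i$ is one of the $2\tau$ middle agents of block $b$. All agents within distance $\tau$ of such an agent lie in the block.

Reversal changes neither the labeled graph induced on the block nor its central link. By (L1), none of the differences $y_i^b(t)-y_i(t)$ depends on the coins of epoch $t$. Their sums over the two halves of the block are thus two fixed numbers. A fair coin decides which of them is $\psi^L(b,t)$ and which is $\psi^R(b,t)$.
\end{proof}

\subsection{Failures that sweep across the path}
Conservation relates $\psi^L$ and $\psi^R$ to $J$. To get the right dependence on $\eta$, we test many sites with a single failure pattern. A \emph{right run} is a sequence of sites $(b_r,t_r)=(b_0+3r,\,t_0+r)$, $r=0,\dots,q$. A \emph{left run} is defined in the same way with $b_r=b_0-3r$. The failure will advance along the run faster than the news of it.

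\begin{lemma}\label{sweep}
For every outcome of the coins,
\begin{align}
\Big|\sum_{r=0}^q(\psi^R-J)(b_r,t_r)\Big|&\le2\eta\quad\text{on every right run,}\label{right}\\
\Big|\sum_{r=0}^q(\psi^L+J)(b_r,t_r)\Big|&\le2\eta\quad\text{on every left run.}\label{left}
\end{align}
\end{lemma}
\begin{proof}
Take a right run. Write $R_r=R(b_r,t_r)$, and let $R_{q+1}$ be empty. For $r<q$, the pair $(b_r+2,t_r+1)$ is not a site, so \eqref{same} gives
\begin{equation}\label{nest}
R_{r+1}\subseteq R(b_r+2,t_r+1)=R(b_r+2,t_r)\subseteq R_r.
\end{equation}
Define a sequence $\bG$ as follows. For $t<t_0$, let $G_t=P_t$. For $t=t_r$, keep only those links of $P_t$ that have both ends in $R_r$. For $t>t_q$, let $G_t=\emptyset$.

We claim that at the start of epoch $t_r$, the agents in $R_r$ have the same views under $\bG$ as under $\bP$. This holds for $r=0$. Suppose that it holds for $r$. The set $R_r$ spans the same connected component in $G_{t_r}$ as in $P_{t_r}^{b_r}$. Its agents therefore end the epoch with the views that they have under $(P_1,\dots,P_{t_r-1},P_{t_r}^{b_r})$. By (L2), these differ from the views under $\bP$ only for the first $\tau$ agents of $R_r$. By \eqref{nest}, none of those agents is in $R_{r+1}$. The claim follows.

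Under $\bG$, an agent outside $R_0$ is isolated from epoch $t_0$ on, and outputs $y_i(t_0-1)$. An agent in $R_r\setminus R_{r+1}$ is isolated after epoch $t_r$, and outputs $y_i^{b_r}(t_r)$. We have also seen that $y_i^{b_r}(t_r)=y_i(t_r)$ on $R_{r+1}$. Therefore
\begin{align}
\sum_{i=1}^n x_{(i)}(\bG)
&=\sum_{i\notin R_0}y_i(t_0-1)+\sum_{r=0}^q\Big[\psi^R(b_r,t_r)+\sum_{i\in R_r}y_i(t_r)-\sum_{i\in R_{r+1}}y_i(t_r)\Big]\nonumber\\
&=S(t_0-1)+\sum_{r=0}^q\Big[\psi^R(b_r,t_r)+\sum_{i\in R_r}\big(y_i(t_r)-y_i(t_r-1)\big)\Big].\label{tele}
\end{align}
The inner sum in \eqref{tele} equals $S(t_r)-S(t_r-1)-J(b_r,t_r)$. Telescoping gives
\[
\sum_{i=1}^n x_{(i)}(\bG)=S(t_q)+\sum_{r=0}^q(\psi^R-J)(b_r,t_r).
\]
Both the left side and $S(t_q)$ are at most $\eta$ in absolute value, which proves \eqref{right}.

For a left run, exchange left and right in the construction of $\bG$. The inner sum in \eqref{tele} becomes $J(b_r,t_r)$, so that
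\[
\sum_{i=1}^n x_{(i)}(\bG)=S(t_0-1)+\sum_{r=0}^q(\psi^L+J)(b_r,t_r).
\]
This proves \eqref{left}.
\end{proof}

\textbf{Conservative algorithms.} If $\eta=0$, runs of a single site give $J=\psi^R=-\psi^L$. Lemma \ref{sym} then gives $\EE J=0$. The source term in \eqref{heateq} disappears, and the algorithm has no influence on $F$ at any site.

\subsection{The main inequality}
\begin{theorem}\label{main}
Let $n=2\tau M$ for an integer $M\ge3$. Under Assumption \ref{as}, every deterministic or randomized algorithm satisfies
\begin{equation}\label{ineq}
\boxed{\ \varepsilon+\frac{(3n+14T)\,\eta}{n^2}\ \ge\ \frac1{2\pi}\exp\Big(-\frac{4\pi^2\tau T}{n^2}\Big).\ }
\end{equation}
This remains true if the error \eqref{err} is measured only on the inputs $\pm a^\circ$ and only on sequences of paths.
\end{theorem}
\begin{proof}
Let $\sigma_b=\sin(\pi b/M)$ and $\lambda=\cos(\pi/M)\in(0,1)$. Then $\sigma_0=\sigma_M=0$ and $\sigma_{b-1}+\sigma_{b+1}=2\lambda\sigma_b$. Define
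\[
\Phi(t):=\sum_{0<b<M,\ b\equiv t\ (\mathrm{mod}\ 2)}\sigma_bF(b,t),
\]
a sum of at most $M/2$ terms.

We first bound $\Phi$ at the two ends. The sum of $\sigma_b^2$ over even $b\in(0,M)$ is $M/4$, so Lemma \ref{heat} bounds $\Phi(0)$. Also $|F(b,K)|\le\EE\sum_i|x_{(i)}(\bP)|\le n\varepsilon$, because $a^\circ$ has mean zero. Hence
\begin{equation}\label{ends}
\Phi(0)\ge\frac{nM}{4\pi}-\frac{\eta M}2,\qquad \Phi(K)\le\frac{nM\varepsilon}2.
\end{equation}
This is the only use of $\varepsilon$. It involves the original algorithm only on the inputs $\pm a^\circ$ and on paths.

Next, multiply \eqref{heateq} by $\sigma_b$ and sum over the sites of epoch $t$. The only boundary term that can appear is $\frac12\sigma_{M-1}F(M,t-1)\ge-\eta/2$. Thus
\[
\Phi(t)\ge\lambda\Phi(t-1)-\frac\eta2+\sum_{b:\ (b,t)\text{ a site}}\sigma_b\,\EE J(b,t).
\]
Iterating, with weights $\omega(b,t):=\lambda^{K-t}\sigma_b\in(0,1]$, gives
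\begin{equation}\label{iter}
\Phi(K)\ge\lambda^K\Phi(0)-\frac{\eta K}2+\sum_{\text{sites}}\omega\,\EE J.
\end{equation}

To bound the last sum, group the sites by the even integer $b-3t$. This partitions them into at most $(M+3K)/2$ right runs. Along each run $\omega$ is log-concave, so every nonempty set $\{\omega>s\}$ within the run is again a right run. Apply \eqref{right} to these sets and integrate over $s\in(0,1)$. The result is $|\sum\omega\,(\psi^R-J)|\le2\eta$ on each run. Grouping by $b+3t$ and using \eqref{left} works in the same way. Altogether,
\[
\Big|\sum_{\text{sites}}\omega\,(\psi^R-J)\Big|\le\eta(M+3K),\qquad
\Big|\sum_{\text{sites}}\omega\,(\psi^L+J)\Big|\le\eta(M+3K).
\]
By Lemma \ref{sym}, $2\,\EE J=\EE(\psi^L+J)-\EE(\psi^R-J)$ at every site. Therefore
\begin{equation}\label{source}
\Big|\sum_{\text{sites}}\omega\,\EE J\Big|\le\eta(M+3K).
\end{equation}

Combining \eqref{ends}, \eqref{iter}, and \eqref{source}, we get
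\[
\frac{nM\varepsilon}2\ge\frac{nM\lambda^K}{4\pi}-\frac{\eta(3M+7K)}2.
\]
Divide by $nM/2$ and use $K/M=2T/n$. Finally, $\tan z\le2z$ on $[0,\pi/3]$, so $\cos z\ge e^{-z^2}$ there. Hence $\lambda^K\ge\exp(-\pi^2K/M^2)=\exp(-4\pi^2\tau T/n^2)$, and \eqref{ineq} follows.
\end{proof}

\subsection{Matching algorithms}\label{sec:tight}
Known techniques attain both terms on the left of \eqref{ineq}. Part a) below is Chebyshev acceleration, as in \cite{Sca}, restarted in each epoch. Part b) uses the information levels that Varghese and Lynch \cite{VL} introduced for the coordinated attack problem.

\begin{theorem}\label{tight}
Under Assumption \ref{as}, the following hold for all $n\ge2$.
\begin{enumerate}[a)]
\item If $\tau\ge2$, some algorithm has $\eta=0$ and $\varepsilon\le\big(1+\frac{(\tau-1)^2}{71n^2}\big)^{-T/\tau}$.
\item If $T\ge n-1$, some algorithm has $\varepsilon=0$ and $\eta\le n^2/T$.
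\end{enumerate}
\end{theorem}
\begin{proof}
a) In the first round of an epoch each agent learns its degree $\deg_i$. Let $W$ be the symmetric doubly stochastic matrix with $w_{ij}=1/(2\max\{\deg_i,\deg_j\})$ on links and zeros elsewhere off the diagonal. If the graph is connected, the eigenvalues of $W$ on $\one^\perp$ lie in $[0,\beta_0]$, where $\beta_0=1-1/(71n^2)$ \cite[Section 2]{Ol}.

Start from $a$. In the remaining $d=\tau-1$ rounds of each epoch, multiply the current vector by $C_d(W/\beta_0)/C_d(1/\beta_0)$, where $C_d$ is the Chebyshev polynomial of degree $d$. This preserves the sum on every graph. On a connected graph it divides the Euclidean distance to $\bar a\one$ by at least
\[
C_d(1/\beta_0)\ge1+d^2(1/\beta_0-1)\ge1+\frac{d^2}{71n^2}.
\]
The initial distance is at most $\sqrt n$, and the Cauchy--Schwarz inequality gives the bound on $\varepsilon$.

b) Agent $i$ records, for each $j\ne i$, the largest counter value of $j$ that it has heard of, with $-1$ if it has heard nothing. Its own counter $\ell_i$ is one plus the smallest record. Counters never decrease, so $\ell_i\le\ell_j+1$ for all $i,j$, on every graph sequence. If $\ell_i\ge1$, agent $i$ has heard from everyone and knows $\bar a$. With $m=\lfloor T/(n-1)\rfloor$, it outputs
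\[
x_{(i)}=a_i+\frac{\min\{\ell_i,m\}}m(\bar a-a_i).
\]
On connected graphs, a flooded message reaches a new agent in every round until all have it. So every $n-1$ rounds raise the smallest counter by at least one, and all outputs equal $\bar a$.

On any sequence, the integers $\min\{\ell_i,m\}$ take at most two consecutive values. The sum of the outputs therefore differs from $\sum_ia_i$ by $\frac1m\sum_{i\in U}(\bar a-a_i)$ for some set $U$. In absolute value this is at most $\frac1{2m}\sum_i|a_i-\bar a|\le\frac n{2m}\le\frac{n^2}T$.
\end{proof}

\begin{corollary}\label{sharp}
Let $n=2\tau M$ for an integer $M\ge3$.
\begin{enumerate}[a)]
\item A conservative algorithm with error at most $\varepsilon$ needs
$T\ge\frac{n^2}{4\pi^2\tau}\log\frac1{2\pi\varepsilon}$.
For $\tau\ge2$ and $\varepsilon\le1/20$, the optimal number of rounds is $\Theta\big(\frac{n^2}\tau\log\frac1\varepsilon\big)$.
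\item If $n\le T\le n^2/(100\tau)$, the optimal leak among algorithms with error at most $1/20$ lies between $n^2/(300T)$ and $n^2/T$.
\end{enumerate}
\end{corollary}
\begin{proof}
The upper bounds follow from Theorem \ref{tight}. For the lower bound in a), set $\eta=0$ in \eqref{ineq}. In b), the right side of \eqref{ineq} exceeds $0.107$ and $3n+14T\le17T$. Hence $\eta\ge0.057\,n^2/(17T)\ge n^2/(300T)$.
\end{proof}

\textbf{Dependence on the leak.} By part b), a method that averages in $O(n)$ rounds shifts the mean by a constant under some pattern of link failures. A leak bounded by a constant still forces $T=\Omega(n^2/\tau)$ for large $n$.

\textbf{Slowly changing networks.} Consecutive paths in $\bP$ differ by the replacement of at most $n/(4\tau)$ links. For $\tau\approx\sqrt n$ this is less than one link per round on average, yet conservative algorithms need $\Omega(n^{3/2}\log(1/\varepsilon))$ rounds. They reach the fixed-graph rate of \cite{Ol} only when $\tau=\Omega(n)$.

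\section{Decentralized gradient methods}\label{sec:opt}
An optimization method usually conserves some quantity other than the sum of its primal iterates. On problem \eqref{quad}, each of the standard invariants yields a conservative averaging algorithm.

By a \emph{mixing method} we mean one that starts from zero and builds vectors in $\RR^n$ by three operations:
\begin{itemize}
\item linear combinations with scalar coefficients fixed in advance;
\item agentwise gradient maps, or proximal maps with a common parameter fixed in advance;
\item multiplication by a mixing matrix of the current graph, whose columns sum to one on every graph.
\end{itemize}
This class includes \eqref{dgd} with any stepsize schedule, the methods of \cite{EXTRA,DIGing}, and their momentum and Chebyshev variants. In cases b)--d) below, the updates are unrestricted apart from the stated invariant. They may use adaptive stepsizes, restarts, compression, or any other nonlinear rule.

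\begin{theorem}\label{opt}
Let $n=2\tau M$ for an integer $M\ge3$. Suppose that a $T$-round method for \eqref{quad} falls under one of the following cases. The invariant must hold on all graph sequences, and the accuracy on all sequences of paths, in both cases for all $a\in[-1,1]^n$.
\begin{enumerate}[a)]
\item It is a mixing method, and $\frac1n\sum_i|x_{(i)}-x^*|\le\varepsilon$.
\item It keeps gradient trackers $d_i$ with $\sum_id_i=\sum_i\nabla f_i(x_{(i)})$, and $\frac1n\sum_i(|x_{(i)}-x^*|+|d_i|)\le\varepsilon$.
\item It keeps multipliers $z_i$ with $\sum_iz_i=0$, and $\frac1n\sum_i|z_i-\nabla f_i(x^*)|\le\varepsilon$.
\item It keeps push-sum variables $u_i$ and $v_i>0$ with $\sum_iu_i=\sum_ia_i$ and $\sum_iv_i=n$, and $\max_i|u_i/v_i-x^*|\le\varepsilon$.
\end{enumerate}
Then
\[
T\ \ge\ \frac{n^2}{4\pi^2\tau}\log\frac1{4\pi\varepsilon}.
\]
\end{theorem}
\begin{proof}
By Theorem \ref{main}, it suffices to find a conservative algorithm with error at most $2\varepsilon$ on paths for the inputs $\pm a^\circ$.

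a) The gradient and proximal maps of \eqref{quad} send a vector $x$ to a fixed linear combination of $x$ and $a$. By induction, every vector $x$ that the method forms satisfies $\one^Tx=c\,\one^Ta$, where $c$ depends neither on $a$ nor on the graphs. For the final vector, accuracy on the input $a=\one$ gives $|1-c|\le\varepsilon$. Output $x_{(i)}+(1-c)a_i$.

b) Since $\nabla f_i(x)=x-a_i$, the numbers $x_{(i)}-d_i$ sum to $\sum_ia_i$. Output them.

c) Since $\nabla f_i(x^*)=\bar a-a_i$, output $a_i+z_i$.

d) Output $u_i$. On the inputs $\pm a^\circ$ we have $x^*=0$, so $\sum_i|u_i|\le\varepsilon\sum_iv_i=n\varepsilon$.
\end{proof}

\textbf{Coupled constraints.} The optimal multipliers in case c) solve the resource allocation problem of minimizing $\sum_i\frac12(z_i+a_i)^2$ subject to $\sum_iz_i=0$. The bound therefore applies to every allocation method whose iterates stay feasible when links fail.

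\textbf{Network spectrum.} With weight $1/3$ on each link, every path in $\bP$ has $1-\beta=\frac23(1-\cos\frac\pi n)=\Theta(n^{-2})$. For constant $\tau$, Theorem \ref{opt} reads $T=\Omega\big(\frac1{1-\beta}\log\frac1\varepsilon\big)$, even though flooding takes only $O(1/\sqrt{1-\beta})$ rounds on these networks.

\section{Short messages without conservation}\label{sec:short}
The algorithm of Theorem \ref{tight}b) sends long messages. One might suspect that agents with the memory and bandwidth used by \eqref{dgd} need quadratic time whether or not they conserve the sum. A simple randomized algorithm shows otherwise. It combines aggregation by coalescing random walks \cite{SA} with flooding. The analysis uses the classical duality with the voter model \cite{Lig}, which was studied on changing graphs in \cite{BGKM}.

\begin{theorem}\label{short}
Let $\tau=2$, and let the graphs be connected, fixed in advance, and of degree at most a known $\Delta<n$. Then all agents can compute $\bar a$ exactly in $O(\Delta^{1/3}n^{4/3})$ expected rounds. Each message, and each agent's memory between epochs, holds $O(1)$ partial sums and $O(\log n)$ further bits.
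\end{theorem}
\begin{proof}
Let $s=(n^2/\Delta)^{1/3}\in(1,n]$ and $K=\lceil\Delta s^2\rceil$. Agent $i$ starts with a packet containing $a_i$. In each of $K$ epochs, an agent that holds a packet first learns its neighbors. It then picks one destination for the packet: each neighbor with probability $1/(2\Delta)$, and itself otherwise. Packets that reach the same agent are added into one.

Afterwards, the agents repeatedly flood, for $n-1$ rounds, the packet whose holder has the largest label. Everyone adds it to a running total, and the holder discards it. They stop when a flood finds no packet, and divide the total by $n$. If $N$ packets survive the first stage, the algorithm takes at most $2K+n(N+1)$ rounds. It suffices to prove $\EE N\le34n/s$.

Let every agent draw a destination $g_t(i)$ in every epoch, whether or not it holds a packet. Fix an agent $v$, and set $U_0=\{v\}$ and $U_{j+1}=g_{K-j}^{-1}(U_j)$. Then $v$ holds a packet after $K$ epochs exactly when $U_K$ is nonempty.

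Given $U_0,\dots,U_j$, the size $|U_{j+1}|$ is a sum of independent Bernoulli variables with means $p_i=\Pr[g_{K-j}(i)\in U_j]$. The transition matrix is doubly stochastic, so $\sum_ip_i=|U_j|$, and $|U_j|$ is a martingale. If $0<|U_j|<s$, connectivity gives an agent $i\notin U_j$ with $1/(2\Delta)\le p_i\le1/2$. Since $e^z\ge1+z+z^2/3$ for $|z|\le1$, in that case
\[
\EE\big[e^{-|U_{j+1}|/s}\,\big|\,U_0,\dots,U_j\big]\ \ge\ e^{-|U_j|/s}\prod_i\Big(1+\frac{p_i(1-p_i)}{3s^2}\Big)\ \ge\ e^{-|U_j|/s}+\frac1{33\Delta s^2}.
\]
Let $\theta$ be the first $j$ with $|U_j|=0$, $|U_j|\ge s$, or $j=K$. The quantity $e^{-|U_j|/s}$ exceeds its initial value by at most $1-e^{-1/s}\le1/s$. Hence $\EE\theta\le33\Delta s$. Optional stopping also gives $\Pr[|U_\theta|\ge s]\le1/s$. Therefore
\[
\Pr[U_K\text{ is nonempty}]\le\Pr[|U_\theta|\ge s]+\Pr[\theta=K]\le\frac1s+\frac{33\Delta s}K\le\frac{34}s.
\]
Summing over $v$ bounds $\EE N$.
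\end{proof}

On changing paths, then, agents with a few registers can find the exact mean in $O(n^{4/3})$ expected rounds. Conservative agents with unlimited resources need $\Omega(n^2)$ rounds to approximate it.

\section{Conclusion}
The identity \eqref{cons} makes decentralized gradient descent robust and easy to analyze. On changing networks, the same property rules out acceleration in the network size. Every algorithm that conserves the sum is matched in expectation by plain diffusion on a stirred path. Its optimal running time is $\Theta((n^2/\tau)\log(1/\varepsilon))$, and finishing in $T\ll n^2/\tau$ rounds costs a leak of order $n^2/T$.

Two questions are not settled here. Our hard instance is perfectly conditioned, so the results do not determine how the factor $n^2$ combines with the condition number for mixing methods. And for algorithms that use short messages but may leak, the optimal time on bounded-degree graphs is only located between $n$ and $n^{4/3}$.

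\end{document}
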